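\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\sx}{\mathsf x}
\newcommand{\sd}{\mathsf d}
\newcommand{\sT}{\mathsf T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bt}{\mathbf t}
\newcommand{\hW}{\widehat W}

\title{The spin Calogero--Moser hierarchy and arbitrary meromorphic solutions to the matrix KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

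\begin{abstract}
We show that the correspondence between the matrix KP hierarchy and the spin Calogero--Moser system requires no ansatz for the poles and no tau-function. If the Lax operator is meromorphic in $x$, with poles of any orders, then its singularities define a point of the completed spin Calogero--Moser phase space. All flows, including the multicomponent ones, move this point according to one equation, in which the regular part of the solution acts as an external field. For elliptic solutions, and for rational and trigonometric solutions bounded at infinity, the equations close and we find the Hamiltonians. Boundedness is automatic in the scalar case and cannot be dropped in the matrix case.
\end{abstract}

\section{Introduction}

The link between poles of solutions to soliton equations and many-body problems goes back to \cite{AMM77}. Krichever \cite{Kr78,Kr80} identified the poles of rational and elliptic solutions to the Kadomtsev--Petviashvili (KP) equation with Calogero--Moser particles. For rational solutions, Shiota \cite{Sh94} matched all KP flows with the Calogero--Moser Hamiltonians, and Wilson \cite{W98} completed the phase space so that the particles may collide.

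For the $N\times N$ matrix KP equation the particles acquire spins \cite{KBBT95}. They form the Gibbons--Hermsen system \cite{GH84}, with the Hamiltonian
\begin{equation}\label{H}
H=\sum_{i=1}^n p_i^2-\sum_{i\ne k}(\mathbf b_i^T\mathbf a_k)(\mathbf b_k^T\mathbf a_i)\,\wp(x_i-x_k)
\end{equation}
or one of its degenerations. Pashkov and Zabrodin \cite{PZ18} proved that on rational solutions the flow $t_m$ has the Hamiltonian $\tr L^m$, where $L$ is the Lax matrix. Prokofev and Zabrodin obtained the trigonometric \cite{PZ19} and elliptic \cite{PZ21} versions. These three papers assume a tau-function of a prescribed form with simple zeros. In the opposite direction, each point of the completed rational phase space gives a solution of the matrix hierarchy, and also of the multicomponent one \cite{BGK09,W09,CS17}. The most general result known to us is due to Ben-Zvi and Nevins \cite{BZN07,BZN11}. They identify the moduli of framed $\cD$-bundles on a cubic curve with completed spin Calogero--Moser spaces, and the multicomponent KP flows with Calogero--Moser flows. There the solution comes from a $\cD$-bundle, which locally is a point of the Sato Grassmannian, so its structure at the poles is part of the data.

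Here we start from the Lax equations alone and assume only that the coefficients are meromorphic in $x$. In the matrix case this is a substantial difference, because poles of high order with nilpotent leading coefficients can persist for all times. Our results are the following.

\begin{itemize}
\item The structure at the poles is forced by the equations. The wave operator has no monodromy, and the pole orders of all its coefficients have a common bound (Theorem \ref{T1}).

\item Every meromorphic solution, in any domain, has the form $\cL=W_\gamma\cK W_\gamma^{-1}$. Here $\gamma$ is a unique point of the completed spin Calogero--Moser space, $W_\gamma$ is its rational wave operator, and $\cK$ has no poles. A single formula gives the motion of $\gamma$ in all times (Theorem \ref{T2}).

\item For all elliptic solutions, and for all rational and trigonometric solutions bounded at infinity, we express $\cK$ through $\gamma$ and a series independent of $x$, and obtain closed equations of motion (Theorem \ref{T3}). They hold for multiple poles and through collisions. In the elliptic case with generic total spin we get a Hamiltonian for each multicomponent flow separately.

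\item For $N=1$ every rational or trigonometric solution of the hierarchy is bounded at infinity, so no hypothesis remains. For $N=2$ we give an unbounded rational solution whose single pole accelerates. Thus the statement that \emph{every} rational solution obeys the Calogero--Moser equations without an external field is false (section \ref{S43}).
\end{itemize}

We use all the times of the hierarchy. We do not know whether Theorem \ref{T1} holds for solutions of the matrix KP equation alone.

Section 2 fixes the class of solutions and recalls the bilinear identity. Section 3 contains the local theory. Section 4 treats rational, trigonometric and elliptic solutions.

\section{The matrix KP hierarchy}

\subsection{The Lax equations and their meromorphic solutions}

We work with pseudo-differential operators in $\p=\p_x$ with $N\times N$ matrix coefficients. For such an operator, $Z_+$ is the differential part, $Z_-=Z-Z_+$, and $\res_\p Z$ is the coefficient of $\p^{-1}$. Likewise $\res_z$ is the coefficient of $z^{-1}$. A prime denotes the $x$-derivative, $\p_m=\p/\p t_m$, and $t_1=x$. The hierarchy is
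\begin{equation}\label{lax}
\p_m\cL=[(\cL^m)_+,\cL],\qquad \cL=\p+\sum_{k\ge1}u_k\p^{-k},\qquad m\ge1 .
\end{equation}
The times $\bt=(t_2,t_3,\dots)$ range over a box $|t_m-t_m^0|<r_m$, with finitely many non-zero differences $t_m-t_m^0$. A function is holomorphic if it is so in any finite set of variables. Holomorphic functions of $\bt$ form an integral domain, and $K$ denotes its field of fractions. ``For generic $\bt$'' means on any smaller box where a certain non-zero function does not vanish.

We call $\cL$ \emph{meromorphic} in a domain $U\subset\mathbb C$ if there are finitely many holomorphic functions $x_i(\bt)$, with distinct values in $U$, such that each $u_k$ becomes holomorphic after multiplication by a power of $\prod_i(x-x_i)$. The power may depend on $k$ in any way. Since multiplicities are arbitrary, distinctness only excludes the special moments at which poles meet. An operator is \emph{regular} if its coefficients have no poles in $U$.

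Together with (\ref{lax}) we consider any flow
\begin{equation}\label{flow}
\dot\cL=[\cP_+,\cL],\qquad [\cP,\cL]=0,
\end{equation}
with meromorphic $\cP$. The dot is the derivative in one of the times or in an extra parameter, which is then included in $\bt$. The choice $\cP=\cL^m$ gives (\ref{lax}). The flow $t_{\alpha,m}$ of the multicomponent hierarchy \cite{KL93,Teo11} has $\cP=\mathcal R_\alpha\cL^m$, where the $\mathcal R_\alpha$ are projectors commuting with $\cL$.

\subsection{The Baker--Akhiezer functions and the bilinear identity}

A wave operator for $\cL$ is an operator $W$ such that
$$
\cL=W\p W^{-1},\qquad W=I+\sum_{k\ge1}w_k\p^{-k},\qquad W^{-1}=I+\sum_{k\ge1}\p^{-k}w_k^* .
$$
Thus $u_1=-w_1'$ and $w_1^*=-w_1$. We write the Baker--Akhiezer functions without their exponential factors:
$$
\Psi=I+\sum_k w_kz^{-k},\qquad \Psi^\dag=I+\sum_k w_k^*z^{-k}.
$$
Since $\res_\p(f\p^kg)=\delta_{k,-1}fg$, we have
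\begin{equation}\label{resid}
\res_z\, z^m\bigl[(\p+z)^j\Psi\bigr]\Psi^\dag=\res_\p\,\p^j\cL^m,\qquad j\ge0,\quad m\in\mathbb Z .
\end{equation}
Therefore the coefficients of the series
$$
G_j=\Psi^{(j)}\Psi^\dag,\qquad G_j^*=\Psi\,(\Psi^\dag)^{(j)},\qquad G=G_0,\qquad A=\Psi'\Psi^{-1}=G_1G^{-1}
$$
are differential polynomials in the $u_k$, independent of the choice of $W$. Write $A=\sum_{k\ge1}\mathsf a_kz^{-k}$. The equation $\Psi'=A\Psi$ means that $\p=\cL+\sum_k\mathsf a_k\cL^{-k}$, and this relation expresses the $u_k$ recursively as differential polynomials in the $\mathsf a_k$. In particular, any solution $I+O(z^{-1})$ of $\Psi'=A\Psi$ defines a wave operator for $\cL$.

Locally, away from the poles, one can choose $W$ so that $\p_mW=-(\cL^m)_-W$ for all $m$. Then the bilinear identity \cite{KL93,Teo11} holds as a Taylor series in $t-\tilde t$, with $t_1=x$ included:
\begin{equation}\label{bil}
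\res_\zeta\, e^{\sum_m(t_m-\tilde t_m)\zeta^m}\,\Psi(t;\zeta)\Psi^\dag(\tilde t;\zeta)=0 .
\end{equation}
Let $\sT=\exp\bigl(-\sum_{m\ge1}z^{-m}\p_m/m\bigr)$ be the Miwa shift. We need two well-known consequences of (\ref{bil}):
\begin{equation}\label{miwa}
\sT\Psi^\dag=\Psi^{-1},\qquad A=w_1-\sT w_1 .
\end{equation}
To obtain them, put $\tilde t_m=t_m-z^{-m}/m$. The exponential becomes $\sum_{j\ge0}(\zeta/z)^j$. So (\ref{bil}) says that the part of $\Psi(\zeta)\,\sT\Psi^\dag(\zeta)$ with negative powers of $\zeta$ vanishes at $\zeta=z$, which is the first formula. For the second, differentiate (\ref{bil}) in $t_1$ before the substitution, and apply the same argument to $(\zeta\Psi+\Psi')\,\sT\Psi^\dag=\zeta+w_1-\sT w_1+O(\zeta^{-1})$.

Put $A_j=\Psi^{(j)}\Psi^{-1}$ and $A_j^*=\Psi(\Psi^{-1})^{(j)}$, so that $A_0=A_0^*=I$. Then
\begin{equation}\label{Aj}
\begin{aligned}
A_j&=G_jG^{-1},&\qquad A_{j+1}&=A_j'+A_jA,\\
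A_j^*&=\sT(G^{-1}G_j^*),& A_{j+1}^*&=(A_j^*)'-AA_j^* .
\end{aligned}
\end{equation}
These identities involve only $\cL$. By analytic continuation they hold for the Laurent expansions at a pole, where the existence of $W$ is not yet known.

\section{Meromorphic solutions to the matrix KP hierarchy}

\subsection{Baker--Akhiezer functions near a pole}

\begin{theorem}\label{T1}
Let $x_0(\bt)$ be a pole of a meromorphic solution $\cL$, and let $y=x-x_0$. Then $\cL$ has a wave operator $W$ with coefficients in $K((y))$. Moreover, there is an integer $p$ such that all coefficients of $y^pW$ and $W^{-1}y^p$ lie in $K[[y]]$.
\end{theorem}

The idea is that the equation $\Psi'=A\Psi$ can be singular only at $y=0$ and at the shifted point $\sT y=0$. The first line of (\ref{Aj}) shows that the shifted singularity is apparent. The second line shows the same for the original one.

\begin{proof}
\emph{Step 1: uniform bounds.} Let $r_{m,k}$ be the coefficient of $\p^{-k}$ in $\cL^m$. The equation $\p_m\cL=[\cL,(\cL^m)_-]$ gives
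$$
r_{m,k}'=\p_mu_k+(\text{a linear differential expression in }r_{m,1},\dots,r_{m,k-1}),
$$
where the coefficients of the expression do not depend on $m$. Each $\p_m$ raises the order of a pole by at most one. By induction on $k$, the pole order of $r_{m,k}$ is bounded uniformly in $m\ge0$. For $m\geq 0$ the right side of (\ref{resid}) is a fixed linear differential expression in $r_{m,1},\dots,r_{m,j+1}$, and only finitely many $m<0$ contribute. Hence, for each $j$, the coefficients of $G_j$ have bounded pole order. By the Leibniz rule the same is true of $G_j^*$. In other words, with $S=K[[y,z^{-1}]]$,
\begin{equation}\label{GS}
G_j,\ G_j^*\in \mathrm{Mat}_N\bigl(S[y^{-1}]\bigr).
\end{equation}

\emph{Step 2: invariant lattices.} Let $F\subset K((y))((z^{-1}))$ be the fraction field of $S$. The matrix $A=G_1G^{-1}$ has entries in $F$, so $\nabla f=f'+fA$ acts on rows $f\in F^N$. For each prime $\fp\subset S$ of height one we construct a $\nabla$-stable lattice $\Lambda_\fp$, that is, a finitely generated $S_\fp$-submodule spanning $F^N$.

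For $\fp\ne(y)$ let $\Lambda_\fp$ be spanned by the rows of all the $A_j$. By (\ref{Aj}) and (\ref{GS}) it is $\nabla$-stable, and
\begin{equation}\label{sandw}
S_\fp^N\subset\Lambda_\fp\subset S_\fp^NG^{-1}.
\end{equation}
Thus $\Lambda_\fp=S_\fp^N$ for almost all $\fp$. This includes $\fp=(z^{-1})$, because $G=I+O(z^{-1})$.

Now let $\fp=(y)$. The shift $\sT$ is an automorphism of $S$, and $\sT y=y-z^{-1}+O(z^{-2})$ is not divisible by $y$. So all the $\sT G_j^*$ have entries in $S_\fp$. The columns of all the $A_j^*$ therefore span a module $\Lambda^*$ with $S_\fp^N\subset\Lambda^*\subset(\sT G)^{-1}S_\fp^N$. By (\ref{Aj}) it is stable under $g\mapsto g'-Ag$. Let $\Lambda_\fp$ be the dual lattice of rows. It is $\nabla$-stable, since $(fg)'=(\nabla f)g+f(g'-Ag)$.

\emph{Step 3: gluing.} We use two standard facts. First, if $\Lambda_\fp=S_\fp^N$ for almost all $\fp$, then $\Lambda=\bigcap_\fp\Lambda_\fp$ is a finitely generated reflexive $S$-module with localizations $\Lambda_\fp$ \cite[Ch.~VII, \S4]{Bou}. Second, such a module over a regular local ring of dimension two is free.

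So $\Lambda$ is free and $\nabla$-stable. In a basis of $\Lambda$, the equation $\nabla f=0$ is a linear differential equation with coefficients in $S=K[[z^{-1}]][[y]]$, and it has a fundamental solution in $GL_N(S)$. Hence $\Lambda$ has a basis formed by the rows of a matrix $Z\in GL_N(F)$ with $Z'+ZA=0$.

Localizing at $(z^{-1})$ gives $Z=Z_0+O(z^{-1})$ with $Z_0$ invertible. Since $A=O(z^{-1})$, we have $Z_0'=0$, and we may assume $Z_0=I$. Then $\Psi=Z^{-1}$ satisfies $\Psi'=A\Psi$ and defines a wave operator. By (\ref{resid}) its adjoint function is $\Psi^\dag=ZG$. The two inclusions (\ref{sandw}) say that $Z^{-1}$ and $ZG$ have entries in $S_\fp$ for all $\fp\neq(y)$. Therefore these entries lie in $S[y^{-1}]$, as required.
\end{proof}

\subsection{The Calogero--Moser data}

The completed phase space $\cC_n$ \cite{GH84,W98,W09} consists of quadruples $\gamma=(X,L,a,b)$ of matrices of sizes $n\times n$, $n\times n$, $N\times n$, $n\times N$ such that
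\begin{equation}\label{mom}
[X,L]+ba=I,
\end{equation}
taken modulo $GL_n$. It is smooth, with the symplectic form $\Omega=\tr(dL\wedge dX+da\wedge db)$. Hamilton's equations read $\Omega(\dot\gamma,\cdot\,)=dH$. We write $\cC_n(U)$ for the open set where the spectrum of $X$ lies in $U$.

Suppose $X=\mathrm{diag}(x_1,\dots,x_n)$ with distinct $x_i$. Then the columns $\mathbf a_i$ of $a$ and the rows $\mathbf b_i^T$ of $b$ satisfy $\mathbf b_i^T\mathbf a_i=1$, and $L$ is the usual Lax matrix:
$$
L_{ik}=-p_i\delta_{ik}-(1-\delta_{ik})\frac{\mathbf b_i^T\mathbf a_k}{x_i-x_k}.
$$

Put $\sx=x-X$ and $\sd=\p-L$. Following \cite{W98,BGK09,W09}, define
\begin{equation}\label{Wg}
W_\gamma=I-a\,\sx^{-1}\sd^{-1}b .
\end{equation}
Relation (\ref{mom}) is equivalent to $\sd\sx-\sx\sd=ba$, which gives
\begin{equation}\label{ident}
\begin{gathered}
W_\gamma^{-1}=I+a\,\sd^{-1}\sx^{-1}b,\\
\sx^{-1}\sd^{-1}b\,W_\gamma^{-1}=\sd^{-1}\sx^{-1}b,\qquad
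W_\gamma^{-1}a\,\sx^{-1}\sd^{-1}=a\,\sd^{-1}\sx^{-1}.
\end{gathered}
\end{equation}
The first coefficient $w_1=-a\sx^{-1}b$ of $W_\gamma$ satisfies
\begin{equation}\label{trw}
\tr w_1=-\p_x\log\det(x-X).
\end{equation}
For example, take $n=N$, $a=b=I$, $L=0$, and let $X$ be a Jordan block. Then $W_\gamma\p W_\gamma^{-1}$ is a solution independent of $t_2,t_3,\dots$, and $u_1$ has a pole of order $N+1$.

The next lemma is a form of the known classification of framed modules over the Weyl algebra \cite{BaGK03,BZN11}, and the construction in its proof is close to that of \cite{BC07}. We prove it because we need the explicit formula (\ref{Wg}), over the field $K$.

\begin{lemma}\label{L1}
Let $\Bbbk$ be $K$ or $\mathbb C$, and let $q\in\Bbbk[x]$ be a non-zero polynomial with all its roots in $\Bbbk$. Let $W=I+\sum_{k\geq1} w_k\p^{-k}$ have coefficients in $\Bbbk(x)$ that vanish at infinity. If $qW$ and $W^{-1}q$ have polynomial coefficients, then $W=W_\gamma$ for a quadruple over $\Bbbk$ satisfying (\ref{mom}), unique up to conjugation. Moreover, a tangent vector $\xi$ to $\cC_n$ with $\xi W_\gamma=0$ is zero.
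\end{lemma}

\begin{proof}
Let $\cD=\Bbbk[x][\p]$. Let $\cB$ be the ring of scalar pseudo-differential operators whose coefficients are polynomials of bounded degree. We expand operators at $x=\infty$ in the monomials $x^i\p^j$. Denote by $Z^0$ the sum of the terms of $Z$ with $i\ge0$, and by $\rho(Z)$ the coefficient of $x^{-1}$, which is a series in $\p$. Consider the left $\cD$-module of rows
$$
\cM=\{m\in\cD^Nq^{-1}:\ mW\in\cB^N\}\supset\cD^Nq,
$$
and the vector space $V=\cD^N/\cM^0$, where $\cM^0=\{m^0:m\in\cM\}$.

\emph{Step 1: the $\cB$-module $\cB^NW^{-1}$ is generated by finitely many elements $m_j\in\cM$.} By assumption, $\cB^Nq\subset\cB^NW^{-1}\subset\cB^Nq^{-1}$. Each vector of $\cD^Nq^{-1}/\cD^Nq$ is killed by a power of $q$. By Kashiwara's lemma, this module is a finite direct sum of modules $\cD/\cD(x-x_i)$ with $q(x_i)=0$. Hence $\cB^Nq^{-1}/\cB^Nq$ is the corresponding sum of the simple modules $\cB/\cB(x-x_i)\cong\Bbbk((\p^{-1}))$. Any submodule is isomorphic to a sum of some of them, so it is generated by finitely many eigenvectors of $x$. On a summand, $x$ acts by $f\mapsto x_if-df/d\p$, whose only eigenvectors are the constants. So all eigenvectors are represented by elements of $\cD^Nq^{-1}$, and the claim follows.

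\emph{Step 2: $\dim V<\infty$.} Let $r$ be the largest order of the $m_j$. For $P\in\cD^N$ write $(PW)^0W^{-1}=\sum_j\beta_jm_j$ with $\beta_j\in\cB$. The left side is $P+O(x^{-1})$, and $\sum_j(\beta_j)_+m_j\in\cM$. So $P$ is congruent modulo $\cM^0$ to $\bigl(\sum_j(\beta_j)_-m_j\bigr)^0$, which has order less than $r$. Operators of order less than $r$ form a finite-dimensional space modulo $\cD^Nq\subset\cM^0$.

\emph{Step 3: the matrices.} Define linear maps, written on the right, by
$$
P\cdot L=\p P,\qquad P\cdot X=xP-\rho(PW)_+,\qquad P\cdot b=-\res_\p\rho(PW),\qquad e\cdot a=e,
$$
for $P\in\cD^N$ and constant rows $e$. For $m\in\cM$ we have $0=\rho(mW)=\rho(m^0W)+\rho(m)$, and $\rho(m)$ is a polynomial in $\p$. Therefore $m^0\cdot b=0$, $m^0\cdot X=(xm)^0$ and $m^0\cdot L=(\p m)^0$. So the maps descend to $V$. From $\rho(\p Z)=\p\rho(Z)$ we get
$$
P\cdot(XL-LX)=P+\res_\p\rho(PW)=P-P\cdot ba,
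$$
which is (\ref{mom}). Next, $e\cdot aX^i=x^ie$, since $\rho(x^ieW)_+=0$. Hence $-e\cdot aX^iL^jb$ is the coefficient of $x^{-i-1}\p^{-j-1}$ in $eW$. This means that $W=W_\gamma$.

\emph{Step 4: uniqueness.} The operator $W_\gamma$ determines all the $aX^iL^jb$. By (\ref{mom}), $a\,\mathrm w\,b$ is a universal polynomial in these for every word $\mathrm w$ in $X,L$. The columns of the matrices $\mathrm wb$ span $\Bbbk^n$, because on the quotient by their span we would have $[X,L]=I$. Similarly, the rows of the matrices $a\mathrm w$ span the dual space. So if $W_\gamma=W_{\tilde\gamma}$, the rule $\mathrm wb\mapsto\tilde{\mathrm w}\tilde b$ gives a well-defined linear map which conjugates $\gamma$ to $\tilde\gamma$. If $\xi W_\gamma=0$, then for the same reason $\mathrm wb\mapsto\xi(\mathrm wb)$ is a well-defined linear map, and $\xi$ is the infinitesimal conjugation by it.
\end{proof}

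\subsection{Equations of motion}

For an operator with finitely many poles in $U$ put
$$
\Tr Z=\sum_{x\in U}\res_x\tr\res_\p Z .
$$
This functional vanishes on regular operators. It also vanishes on commutators, because $\tr\res_\p$ of a commutator is an $x$-derivative \cite{Adler}. For a tangent vector $\xi$ at $\gamma\in\cC_n(U)$ put $\theta(\xi)=W_\gamma^{-1}\,\xi W_\gamma$.

\begin{proposition}\label{P1}
Let $\cQ$ be regular in $U$, and let $W=W_\gamma$ with $\gamma\in\cC_n(U)$. The following conditions on a tangent vector $\xi$ are equivalent:
\begin{itemize}
\item[(a)] $\theta(\xi)+W^{-1}(W\cQ W^{-1})_-W$ is regular;
\item[(b)] $\Omega(\xi,\eta)=-\Tr\bigl(\cQ\,\theta(\eta)\bigr)$ for all tangent vectors $\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
The coefficients of $\theta(\xi)$ are rational, vanish at infinity, and have poles only in $U$. So (a) has at most one solution, by Lemma \ref{L1}, while (b) has exactly one. Call $\cQ$ \emph{good} at $\gamma$ if the solution of (b) satisfies (a). Good operators form a linear space, and we must show that every regular operator is good.

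\emph{Step 1: reduction to polynomial coefficients.} Operators of negative order are good, with $\xi=0$. Let $q=\det(x-X)$, and let $\cQ$ be a differential operator whose coefficients are divisible by a power of $q$ that is large enough for its order. Then $\Tr(\cQ\theta)=0$. Also $(W\cQ W^{-1})_+=qBq$ with $B$ regular, so $W^{-1}(W\cQ W^{-1})_-W=\cQ-(W^{-1}q)B(qW)$ is regular. Thus $\cQ$ is good, again with $\xi=0$. It remains to treat differential operators with polynomial coefficients.

\emph{Step 2: constant coefficients} (cf.\ \cite{W09,CS17}). Let $\cQ=E\p^k$ with a constant matrix $E$. At infinity, $W^{-1}dW=-x^{-1}d(a\sd^{-1}b)+O(x^{-2})$. Hence
\begin{equation}\label{GHham}
-\Tr(E\p^k\,W^{-1}dW)=d\tr(EaL^kb).
\end{equation}
The solution of (b) is the Hamiltonian vector field
$$
\xi L=0,\qquad \xi X=-\!\!\sum_{i+j=k-1}\!\!L^ibEaL^j,\qquad \xi a=EaL^k,\qquad \xi b=-L^kbE .
$$
Put $D=E\p^k-a\sx^{-1}\sum_{i+j=k-1}L^ibE\,\p^j$. Then
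$$
\xi W+W\cQ=D-(\xi a+a\sx^{-1}\xi X)\,\sx^{-1}\sd^{-1}b,
$$
and (\ref{ident}) gives
$$
(\xi W+W\cQ)W^{-1}=D+\Bigl[Ea(\p^k-L^k)-a\sx^{-1}\!\!\sum_{i+j=k-1}\!\!L^ibEa(\p^j-L^j)\Bigr]\sd^{-1}\sx^{-1}b .
$$
The bracket is divisible by $\sd$ on the right, so this operator is differential. Therefore $\xi W=-(W\cQ W^{-1})_-W$, and (a) holds.

\emph{Step 3: a shear.} For $s\in\mathbb C$ let $\sigma$ be the automorphism $x\mapsto x$, $\p\mapsto\p+sx$. It preserves regularity, the decomposition $Z=Z_++Z_-$, and $\Tr$. The map $\gamma\mapsto\gamma_s=(X,L+sX,a,b)$ is symplectic. By (\ref{ident}),
$$
\sigma(W_{\gamma_s})=I-a\sx^{-1}(\sd+s\sx)^{-1}b=W_\gamma\, g,\qquad g=I+s\,a\,\sd^{-1}(\sd+s\sx)^{-1}b,
$$
and $g$ is regular. If $\eta_s$ is the image of a tangent vector $\eta$, it follows that
$$
\sigma\theta(\eta_s)=g^{-1}\theta(\eta)g+(\text{a regular operator}).
$$
Apply $\sigma$ to (a) and (b) for the operator $E\p^k$ at the point $\gamma_s$. We find that $gE(\p+sx)^kg^{-1}$ is good at $\gamma$.

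Give the monomial $x^i\p^j$ the degree $i+j$. All terms of $g-I$ have degree at most $-2$. So the differential part of this good operator is $E(\p+sx)^k$ plus terms of lower degree. Modulo lower degree, the powers $(\p+sx)^k$ with $s\in\mathbb C$ span all scalar differential operators of degree $k$. Induction on the degree completes the proof.
\end{proof}

\begin{theorem}\label{T2}
Let $\cL$ be any solution of the matrix KP hierarchy meromorphic in $U$. For generic $\bt$ there are a unique $n$ and a unique point $\gamma(\bt)\in\cC_n(U)$, holomorphic in $\bt$, such that
$$
\cL=W_\gamma\,\cK\,W_\gamma^{-1}\qquad\text{with $\cK$ regular}.
$$
The poles of $\cL$ are the eigenvalues of $X$. For every flow (\ref{flow}) the operator $\cQ=W_\gamma^{-1}\cP W_\gamma$ is regular, and
\begin{equation}\label{univ}
\Omega(\dot\gamma,\cdot\,)=-\Tr\bigl(\cQ\,W_\gamma^{-1}dW_\gamma\bigr).
\end{equation}
For the time $t_m$ one has $\cQ=\cK^m$.
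\end{theorem}

\begin{proof}
Let $W^{(i)}$ be the wave operator at the pole $x_i$ given by Theorem \ref{T1}. We look for factorizations $W^{(i)}=WW_+^{(i)}$. Here $W_+^{(i)}=I+O(\p^{-1})$ is regular at $x_i$, and $W-I$ has rational coefficients that vanish at infinity and have poles only at the $x_i$. Comparing the coefficients of $\p^{-k}$ prescribes the principal parts of the $k$-th coefficient of $W$ in terms of the earlier coefficients. So the factorizations exist.

For $q=\prod_i(x-x_i)^p$ with $p$ large, $qW$ and $W^{-1}q$ have no poles. By Lemma \ref{L1}, $W=W_\gamma$, where $\gamma$ has entries in $K$ and is therefore holomorphic for generic $\bt$. The operator $\cK=W^{-1}\cL W$ equals $W_+^{(i)}\p\,(W_+^{(i)})^{-1}$ near $x_i$, so it is regular. By (\ref{trw}), the eigenvalues of $X$ are among the $x_i$, and each of them is a pole of $\tr u_1$.

For the rest we use the following observation. Let $\cK_1,\cK_2$ be regular operators of the form $\p+O(\p^{-1})$, and let $Z$ be meromorphic.
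\begin{equation}\label{obs}
\text{If }\ \cK_1Z-Z\cK_2\ \text{ is regular, then $Z$ is regular.}
\end{equation}
Indeed, going down from the leading term, the derivative of each coefficient of $Z$ is regular.

Given two decompositions of $\cL$, apply (\ref{obs}) to $Z=W_{\gamma_1}^{-1}W_{\gamma_2}$. This gives $Z=I$, so $\gamma_1=\gamma_2$. Since $[\cK,\cQ]=0$, the operator $\cQ$ is regular. Finally, (\ref{flow}) can be written as
$$
\dot\cK=\bigl[\cK,\ \theta(\dot\gamma)+W^{-1}\cP_-W\bigr].
$$
By (\ref{obs}), $\dot\gamma$ satisfies condition (a) of Proposition \ref{P1}. Condition (b) is (\ref{univ}).
\end{proof}

As an illustration, write $\cK=\p+v(x,\bt)\p^{-1}+\dots$, so that $(\cK^2)_+=\p^2+2v$. If the eigenvalues of $X$ are distinct, (\ref{univ}) for $t_2$ becomes Hamilton's equation with
\begin{equation}\label{ext}
H=\sum_ip_i^2-\sum_{i\ne k}\frac{(\mathbf b_i^T\mathbf a_k)(\mathbf b_k^T\mathbf a_i)}{(x_i-x_k)^2}+2\sum_i\mathbf b_i^T\,v(x_i,\bt)\,\mathbf a_i ,
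\end{equation}
where $v$ is treated as a given external field. For $N=1$ this is the local equation of motion used by Krichever \cite{Kr06}. In general (\ref{univ}) is not a closed system, since $\cK$ evolves too.

\section{Rational, trigonometric and elliptic solutions}

\subsection{The wave operator}

We consider three classes of coefficients. Each comes with a domain $U$ and a mean value $\langle f\rangle$.
\begin{itemize}
\item[(R)] Rational functions bounded at infinity. Here $U=\mathbb C$ and $\langle f\rangle=f(\infty)$.
\item[(T)] Rational functions of $e^{2\pi ix}$ bounded as $x\to\pm i\infty$. Here $U$ is a vertical strip of width $1$ and $\langle f\rangle=f(-i\infty)$.
\item[(E)] Elliptic functions with periods $1$ and $\omega$, $\mathrm{Im}\,\omega>0$. Here $U$ is the period parallelogram with lower side $[x_*,x_*+1]$, and $\langle f\rangle=\int_{x_*}^{x_*+1}f\,dx$.
\end{itemize}
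An operator with coefficients in the chosen class is called \emph{admissible}. We place $U$ so that there are no poles on its boundary. The mean of an operator is taken coefficientwise.

\begin{lemma}\label{L2}
For $\gamma\in\cC_n(U)$ there is a unique operator $\hW=I+\sum_{k\geq1}\hat w_k\p^{-k}$ such that $\langle\hW\rangle=I$, the operator $W_\gamma^{-1}\hW$ is regular in the closure of $U$, and the following holds. In cases (R) and (T), $\hW$ is admissible. In case (E),
\begin{equation}\label{mono}
\hW(x+1)=\hW(x),\qquad \hW(x+\omega)=\hW(x)\,C(\p)
\end{equation}
for some series $C(z)=I+O(z^{-1})$ independent of $x$. The operator $\hW$ depends holomorphically on $\gamma$.
\end{lemma}

\begin{proof}
In case (R), $\hW=W_\gamma$. In the other cases we proceed by induction on $k$. The function $\hat w_k$ must have the same principal parts in $U$ as a function $f$ determined by the earlier coefficients. A $1$-periodic function with these principal parts is
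$$
\frac1{2\pi i}\oint\pi\cot\pi(x-u)\,f(u)\,du,
$$
where the contour surrounds the spectrum of $X$ but not $x$. It is holomorphic in $\gamma$, also at collisions. In case (T) it only remains to fix an additive constant.

In case (E) we must add a $1$-periodic function $h$, holomorphic near the closed horizontal strip containing $U$, such that $h(x+\omega)-h(x)=g(x)+C_k$. Here $C_k$ is the unknown $k$-th coefficient of $C$, and $g=\sum_j g_je^{2\pi ijx}$ is a known function, holomorphic near the lower edge. The solution is $C_k=-g_0$ and $h_j=g_j/(e^{2\pi ij\omega}-1)$ for $j\neq0$. This Fourier series converges near the strip, and $h_0$ is fixed by the mean.
\end{proof}

In case (T) put $C(\p)=\hW|_{x=+i\infty}$. Define a matrix series $\lambda(z)$ of holomorphic functions on $\cC_n(U)$, and a series $\vartheta(z)$ of one-forms, by
\begin{equation}\label{lam}
\begin{aligned}
&\text{(R):}&\lambda&=a(z-L)^{-1}b,&\qquad\vartheta&=d\lambda;\\
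&\text{(T), (E):}\quad&\lambda&=\frac1{2\pi i}\log C,&\vartheta&=\frac1{2\pi i}\,C^{-1}dC .
\end{aligned}
\end{equation}
In all cases $\lambda=ab\,z^{-1}+O(z^{-2})$. For (T) and (E) this follows by integrating $\hat w_1$ around $U$. The matrix $ab$ is the total spin.

We also need a version of Liouville's theorem. In cases (R) and (T), a regular admissible operator has constant coefficients. In case (E) the same is true of any regular $1$-periodic operator $Y$ such that
\begin{equation}\label{liou}
Y(x+\omega)=C^{-1}Y(x)C+Y_0,
\end{equation}
where $Y_0$ has constant coefficients. Indeed, going down from the leading term, each coefficient is $1$-periodic and changes by a constant under $x\mapsto x+\omega$. Its non-constant Fourier modes must therefore vanish.

\subsection{Dynamics in the higher times}

\begin{theorem}\label{T3}
Let $\cL$ be an admissible solution, let $\gamma$ be its data from Theorem \ref{T2}, and let $\hW$ be as in Lemma \ref{L2}. Let $\cP$ be an admissible operator commuting with $\cL$. Then
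\begin{equation}\label{class}
\cL=\hW\,\ell(\p)\,\hW^{-1},\qquad \cP=\hW P(\p)\hW^{-1},
\end{equation}
where the matrix series $\ell(z)=z+O(z^{-1})$ and $P(z)$ do not depend on $x$. In case (E) they commute with $\lambda(z)$.

For operators of this form, the flow (\ref{flow}) is equivalent to
\begin{equation}\label{closed}
\Omega(\dot\gamma,\cdot\,)=\res_z\tr(P\vartheta),\qquad\dot\ell=\bigl[\ell,\langle\cP_-\hW\rangle\bigr].
\end{equation}
The equivalence holds at all points of $\cC_n(U)$, including collisions. In cases (R) and (E), and in case (T) if $[P,\lambda]=0$, the first equation is $\Omega(\dot\gamma,\cdot\,)=dH_P$, where
\begin{equation}\label{HP}
H_P=\res_z\tr\bigl(P(z)\lambda(z)\bigr)
\end{equation}
and $P$ is kept fixed in taking the differential. For the time $t_m$ one has $P=\ell^m$.
\end{theorem}

\begin{proof}
Write $\hW=W_\gamma W_+$ with $W_+$ regular. By Theorem \ref{T2}, $\hW^{-1}\cL\hW$ and $\hW^{-1}\cP\hW$ are regular. They are admissible in cases (R) and (T), and they satisfy (\ref{liou}) with $Y_0=0$ in case (E). So they have constant coefficients, and in case (E) they commute with $C$. This proves (\ref{class}).

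Next we compute the right side of (\ref{univ}). Put $\Theta=\hW^{-1}d\hW$. We have $\cQ=W_+PW_+^{-1}$, and $\Theta=W_+^{-1}\theta W_+$ up to a regular operator. So $\Tr(\cQ\theta)=\Tr(P\Theta)$. We claim that
\begin{equation}\label{form}
-\Tr(P\Theta)=\res_z\tr(P\vartheta).
\end{equation}
In case (R) this is (\ref{GHham}). In the other cases, $2\pi i\Tr(P\Theta)$ is the integral of $\tr\res_\p(P\Theta)$ around $U$, and the lateral sides cancel. In case (T), $\Theta$ tends to $0$ at $-i\infty$ and to $C^{-1}dC$ at $+i\infty$, which gives (\ref{form}). In case (E),
$$
\Theta(x+\omega)=C^{-1}\Theta(x)C+C^{-1}dC .
$$
The functional $\tr\res_\p\langle\,\cdot\,\rangle$ is a trace on $1$-periodic operators, and $P$ commutes with $C$. So the first term cancels the integral over the lower side, and the second gives (\ref{form}). If $[P,\lambda]=0$, then $\tr(P\vartheta)=\tr(P\,d\lambda)$, which gives (\ref{HP}).

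Now let $\gamma$ and $\ell$ depend on a time in any way, and put $Y=\hW^{-1}(\dot{\hW}+\cP_-\hW)$. Then
\begin{equation}\label{defect}
\dot\cL-[\cP_+,\cL]=\hW\bigl(\dot\ell-[\ell,Y]\bigr)\hW^{-1}.
\end{equation}
By Proposition \ref{P1} and (\ref{form}), the first equation in (\ref{closed}) holds if and only if $Y$ is regular. In that case $Y$ has constant coefficients. Indeed, it is admissible in cases (R) and (T), and it satisfies (\ref{liou}) with $Y_0=C^{-1}\dot C$ in case (E). Taking the mean of $\hW Y=\dot{\hW}+\cP_-\hW$ gives $Y=\langle\cP_-\hW\rangle$. So (\ref{closed}) implies (\ref{flow}), by (\ref{defect}). Conversely, if (\ref{flow}) holds, then $Y$ is regular by (\ref{defect}) and (\ref{obs}), and both equations (\ref{closed}) follow.
\end{proof}

Since $Y$ is constant, (\ref{liou}) gives $\dot C=[C,Y]$ in case (E). The same formula holds in case (T) when $[P,C]=0$, as one sees by letting $x\to\pm i\infty$ in $\hW Y=\dot{\hW}+\cP_-\hW$. Thus $\ell$ and $\lambda$ change only by a simultaneous conjugation. We spell out three consequences.

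\emph{Scalar background.} Suppose $\ell$ is a scalar series, as it always is for $N=1$. Then $\ell$ does not depend on the times, and the flow $t_m$ has the autonomous Hamiltonian
$$
H_m=\res_z\,\ell(z)^m\tr\lambda(z).
$$
These Hamiltonians are in involution, because $\tr\lambda$ is conserved. Hence every point of $\cC_n(U)$ gives a solution.

Take $\ell=z$. In case (R), $H_m=\tr(L^mba)=\tr L^m$. This is the theorem of \cite{PZ18}, now without assumptions on the poles. In case (E) with distinct $x_i$, we have $u_1=-\sum_i\mathbf a_i\mathbf b_i^T\wp_1(x-x_i)$, where $\wp_1=\wp+\mathrm{const}$ has zero mean. The field in (\ref{ext}) is then
$$
v=-\sum_k\mathbf a_k\mathbf b_k^T\bigl(\wp_1(x-x_k)-(x-x_k)^{-2}\bigr).
$$
The function in parentheses is even in $x-x_k$, so the forces are reciprocal, and up to a constant $H_2$ is (\ref{H}) with $\wp_1$ in place of $\wp$.

\emph{Rational solutions with a matrix background.} In case (R), $\ell$ is the value of $\cL$ at infinity, and it evolves on its own by $\p_m\ell=[(\ell^m)_+,\ell]$. If $(\ell^m)_+=\sum_kP_k(\bt)z^k$, the particles move with the Gibbons--Hermsen Hamiltonian $\sum_k\tr(P_kaL^kb)$.

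\emph{Elliptic solutions and the multicomponent flows.} In case (E), suppose the total spin $ab$ has $N$ distinct eigenvalues. Then $\lambda=\sum_\alpha\lambda_\alpha(z)\Pi_\alpha(z)$ with rank one projectors $\Pi_\alpha$, and $\ell=\sum_\alpha\ell_\alpha(z)\Pi_\alpha(z)$. The second equation in (\ref{closed}) says exactly that the scalar series $\ell_\alpha$ are constant in time. Put $\mathcal R_\alpha=\hW\Pi_\alpha\hW^{-1}$. Since $\tr(\Pi_\alpha d\lambda)=d\lambda_\alpha$, the flow $t_{\alpha,m}$ has the autonomous Hamiltonian
$$
H_{\alpha,m}=\res_z\,\ell_\alpha(z)^m\lambda_\alpha(z),
$$
and $t_m$ has the Hamiltonian $\sum_\alpha H_{\alpha,m}$. All the $H_{\alpha,m}$ are in involution, because each $\lambda_\alpha$ is conserved. A generating function of the form $\sum_\alpha\lambda_\alpha$ was found in \cite{PZ21} for simple poles, with a different normalization of the Bloch multipliers. If $ab$ has multiple eigenvalues and $\ell$ is not scalar, (\ref{closed}) remains valid, but we do not claim that it is an autonomous Hamiltonian system on $\cC_n(U)$.

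\subsection{Growth at infinity}\label{S43}

The only hypothesis left in Theorem \ref{T3} is boundedness in cases (R) and (T). We now determine when it is needed.

\begin{proposition}\label{P2}
Let $\cL$ be a solution with coefficients in $K(s)$, where $s=x$ or $s=e^{2\pi ix}$. Then $\cL$ is admissible in each of the following cases:
\begin{itemize}
\item[(i)] $s=x$ and $u_1\to0$ at infinity;
\item[(ii)] $s=e^{2\pi ix}$ and $u_1$ is bounded as $x\to\pm i\infty$;
\item[(iii)] $N=1$.
\end{itemize}
\end{proposition}

\begin{proof}
We expand at $s=\infty$. In the trigonometric case the other end is treated in the same way, with $s$ replaced by $s^{-1}$. The derivatives $\p_m$ do not raise the degree in $s$. By (\ref{miwa}), $A'=\sT u_1-u_1$, so the degree of each coefficient of $A'$ is at most that of $u_1$. In cases (i) and (ii) the coefficients of $A$ are therefore bounded at infinity. So are the $u_k$, which are differential polynomials in them.

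Let $N=1$. The same formula shows that the degrees of the coefficients of $A$ have a common bound. This is also true of $G=1+\sum_{m\ge1}r_{m,1}z^{-m-1}$, because $r_{m,1}'=\p_mu_1$. By (\ref{miwa}),
$$
G'=(A-\sT^{-1}A)\,G ,
$$
and this is an identity in the integral domain $K[[z^{-1}]]((s^{-1}))$. Suppose $G$ has positive degree in $s$, with leading coefficient $g$. The leading coefficient on the left is $g$ times a non-zero number. On the right it is $g$ times a series divisible by $z^{-1}$. This is impossible, so all the $r_{m,1}$ are bounded at infinity. Finally, $r_{m,1}-mu_m$ is a differential polynomial in $u_1,\dots,u_{m-1}$, so all the $u_m$ are bounded.
\end{proof}

Thus for $N=1$ Theorem \ref{T3} describes all rational, trigonometric and elliptic solutions of the hierarchy. The following example shows that case (iii) does not extend to $N=2$. Adding a trivial diagonal block gives an example for any larger $N$.

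Put $\hat x=x+\sum_{m\ge2}mt_m\p^{m-1}$ and $f=\hat x\p^{-1}+\hat x\p^{-3}\hat x$. Then $\p_mf=[\p^m,f]$, and
$$
f_-=\phi\,\p^{-1}+\chi\,\p^{-2}+\dots,\qquad\phi=(1+6t_3)x+4t_2^2 .
$$
Define
$$
W=\begin{pmatrix}\p-(\phi'+\chi)/\phi&-\phi\\ 1/\phi&0\end{pmatrix}
\begin{pmatrix}1&f_-\\0&1\end{pmatrix}
\begin{pmatrix}\p^{-1}&0\\0&\p\end{pmatrix}.
$$
Multiplying out gives $W=I+O(\p^{-1})$ and $\tr w_1=-\phi'/\phi$. For the middle factor $M$, the operator $(\p_mM+M\p^m)M^{-1}$ is differential, since $\p_mf_-=[\p^m,f_-]_-$. The first factor and its inverse are differential operators, and the last factor is constant. Hence $(\p_mW+W\p^m)W^{-1}$ is differential for all $m$, and $\cL=W\p W^{-1}$ is a rational solution of (\ref{lax}).

By (\ref{trw}) this solution has exactly one particle, located at
$$
x_1=-\frac{4t_2^2}{1+6t_3}.
$$
For an admissible rational solution with $n=1$, Theorem \ref{T3} gives $\p_2L=0$ and $\p_2x_1=-2L$, which is uniform motion. Here $\p_2^2x_1\ne0$. So this solution is unbounded and the conclusion of Theorem \ref{T3} fails for it. Its pole is accelerated by the external field $v$ of (\ref{ext}), as Theorem \ref{T2} prescribes.

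\end{document}
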